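\documentclass{llncs}
\usepackage{amsmath,amssymb}

\let\oldendproof\endproof
\def\endproof{\qed\oldendproof}

\begin{document}

\title{A Short Proof of the Upright-Quad Drawing Theorem for $st$-Planar Learning Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Eppstein proved that the $st$-planar learning spaces are exactly the graphs with upright-quad drawings, and exactly the region graphs of arrangements of quadrants. We give a short self-contained proof, including the grid bound and the linear time drawing algorithm. In one direction, a state that is not a union of two boundary states would yield two disjoint paths that planarity forces to cross. In the other, we delete a vertex of degree two and apply induction.
\end{abstract}

\section{Introduction}

A \emph{learning space} is a directed graph whose vertices are the sets of concepts that a student may know, and whose edges are the steps in which one more concept is learned~\cite{DF}. The underlying set families are known in combinatorics as antimatroids~\cite{KLS}. Eppstein~\cite{Epp} studied the \emph{$st$-planar} learning spaces, which have a planar embedding with source and sink on the outer face. He proved that such a space, with $n$ states and $m$ concepts, has an \emph{upright-quad drawing}: each interior face is a convex quadrilateral with a horizontal bottom side and a vertical left side. The drawing is a dominance drawing, fits in an $(m+1)\times(m+1)$ grid, and can be found in time $O(n)$. Conversely, every upright-quad drawing depicts an $st$-planar learning space, and these graphs are also the region graphs of arrangements of quadrants.

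The proof in the conference version of~\cite{Epp} links the faces into zones, shows that the zones form a weak pseudoline arrangement, and analyzes the order of their crossings. For the converse, it threads a quadrant through each zone. Parts of the result have other proofs in lattice theory. Knauer and Trotter~\cite{KT} give the shortest earlier argument we know that a planar antimatroid is generated by two chains. They show that the faces are diamonds, deduce that the irreducible elements lie on the boundary, and apply a theorem of Edelman and Jamison~\cite{EJ}. Cz\'edli and Schmidt~\cite[Lemma~6]{CS} had proved the corresponding boundary property for slim lattices, and Cz\'edli~\cite{Cz-diag} uses it to coordinatize and draw them. A lattice-theoretic route to the converse passes through the semimodularity criterion of Gr\"atzer and Knapp~\cite{GK}, the join-distributivity of slim semimodular lattices~\cite{COU}, and the representation of join-distributive lattices by sets~\cite{Ede}.

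Our goal is to prove the whole result without zones, pseudolines, or lattice structure theorems. Two arguments replace them. The first (Lemma~\ref{lem:cross}) obtains the two generating chains from a single pair of paths, without examining any interior face. The second (Theorem~\ref{thm:converse}) proves the converse by an induction whose only hypothesis is the converse itself. The vertex coordinates are Eppstein's, and we credit other borrowed ingredients where they appear. Apart from the Jordan curve theorem, the only result we assume is that planar embeddings can be found in linear time.

\section{Learning Spaces}

Let $\mathcal F$ be a nonempty family of subsets of a finite set; we call its members \emph{states}. We write $S+a$ for $S\cup\{a\}$ when $a\notin S$. The family is an \emph{antimatroid} if it obeys two axioms:
\begin{description}
\item[\textbf{[L1]}] Every nonempty state has the form $S+a$ for some state $S$.
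\item[\textbf{[L2]}] If $S$, $S+a$, and $S+b$ are states, with $a\ne b$, then so is $S+a+b$.
\end{description}
Its \emph{learning space} has the states as vertices, and an edge $S\to S+a$ whenever both sets are states. We put $U=\bigcup\mathcal F$ and $m=|U|$. The following facts are standard.

\begin{lemma}\label{lem:basic}
A union of two states is a state. If $S\subseteq T$ are states, there is a directed path from $S$ to $T$.
\end{lemma}

\begin{proof}
To show that $S\cup T$ is a state, use induction on $|S|+|T|$. We may assume that both sets are nonempty, and write $S=S'+a$ and $T=T'+b$ by L1. By induction, $W=S'\cup T'$, $W\cup\{a\}$, and $W\cup\{b\}$ are states. Then $S\cup T=W\cup\{a,b\}$ is one of these three, or is a state by L2.

For the second claim, L1 gives a directed path from $\emptyset$ to $T$. Take the union of each of its states with $S$, and discard repetitions.
\end{proof}

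Thus reachability is the same as inclusion, $\emptyset$ is the only source, and $U$ is the only sink.

\section{Upright-Quad Drawings}

A point $q$ \emph{dominates} a point $p$, written $p\le q$, if the inequality holds in both coordinates. An \emph{upright quadrilateral} has corners
\[
(\alpha,\beta),\ (\alpha',\beta),\ (\alpha'',\beta''),\ (\alpha,\beta')
\qquad\text{with } \alpha<\alpha'\le\alpha''\text{ and }\beta<\beta'\le\beta''.
\]
The first corner is its \emph{minimal} corner and the third is its \emph{maximal} corner. Its sides, in order, are the \emph{bottom}, \emph{right}, \emph{top}, and \emph{left} sides. It is strictly convex, and its top side is never vertical. An \emph{upright-quad drawing} of a directed graph satisfies three conditions:
\begin{description}
\item[\textbf{[U1]}] It is a planar straight line drawing, and the head of each edge dominates its tail.\footnote{In~\cite{Epp} the edges start out undirected, and the comparability of their endpoints is stated just after the definition. It has to be read as part of the definition, since otherwise one could attach a pendant edge of negative slope to the middle of an increasing path.}
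\item[\textbf{[U2]}] There is exactly one source and exactly one sink.
\item[\textbf{[U3]}] Each interior face is an upright quadrilateral whose four sides are edges.
\end{description}
The graph is then acyclic, so every vertex lies on a directed path from the source to the sink. The whole drawing therefore lies between these two vertices in the dominance order, and both are on the outer face. A \emph{dominance drawing} is one in which dominance between vertices coincides with reachability.

\begin{lemma}\label{lem:angle}
In an upright-quad drawing, let two edges leave a vertex $v$, with no other edge at $v$ in the convex angle between them. Then this angle belongs to an interior face with minimal corner $v$. The same holds for two entering edges, with maximal in place of minimal.
\end{lemma}

\begin{proof}
Extend both edges to directed paths to the sink. Up to their first meeting, these paths form a cycle all of whose points dominate $v$, so the cycle encloses the angle. The face containing the angle is therefore interior, and its only corner with two outgoing sides is the minimal one. For entering edges, use paths from the source.
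\end{proof}

\section{Arrangements of Quadrants}

Let $x_0,\dots,x_{m-1}$ and $y_0,\dots,y_{m-1}$ be two orderings of a set $U$. Write $R_i=\{x_0,\dots,x_{i-1}\}$ and $L_j=\{y_0,\dots,y_{j-1}\}$ for their prefixes, and define
\[
\mathcal F(x,y)=\{R_i\cup L_j\mid 0\le i,j\le m\}.
\]
This family obeys L2 because it is closed under unions. It obeys L1 because lowering $i$ or $j$ by one removes at most one element. Following~\cite{Epp}, we assign to each $S\subseteq U$ the point $p(S)=(X(S),Y(S))$, where
\[
X(S)=\max\{i\mid R_i\subseteq S\},\qquad Y(S)=\max\{j\mid L_j\subseteq S\}.
\]
Each state $S$ of $\mathcal F(x,y)$ equals $R_{X(S)}\cup L_{Y(S)}$. So, for states $S$ and $T$,
\begin{equation}\label{eq:dom}
S\subseteq T\iff p(S)\le p(T).
\end{equation}
If $S\ne U$ and $p(S)=(i,j)$, then any state properly containing $S$ has a larger coordinate, and hence contains $x_i$ or $y_j$. It follows that
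\begin{equation}\label{eq:succ}
\text{the successors of $S$ are $S\cup R_{i+1}=S+x_i$ and $S\cup L_{j+1}=S+y_j$,}
\end{equation}
which may coincide.

\begin{theorem}\label{thm:draw}
Placing each state $S$ at $p(S)$ gives an upright-quad dominance drawing of the learning space of $\mathcal F(x,y)$.
\end{theorem}

\begin{proof}
By~\eqref{eq:dom} and Lemma~\ref{lem:basic}, the vertices get distinct points, dominance coincides with reachability, and U2 holds.

Planarity follows by the classical argument for two-dimensional lattices~\cite{BFR,KR}. No vertex is interior to an edge $S\to S+a$, as it would be a set strictly between $S$ and $S+a$. If edges $S\to T$ and $S'\to T'$ share a point, then~\eqref{eq:dom} gives $S\cup S'\subseteq T\cap T'$. So $S\cup S'$ is an endpoint of both edges. As neither edge has a vertex in its interior, they meet only there.

Now let $f$ be an interior face. The sum of the two coordinates increases along every edge. Its minimum on the closure of $f$ is therefore attained at a vertex $S$, where $f$ occupies the angle between two outgoing edges. Let $p(S)=(i,j)$. By~\eqref{eq:succ} these edges lead to $S+x_i$ and $S+y_j$, with $x_i\ne y_j$. The first is horizontal, since $S+x_i$ still omits $y_j$, and likewise the second is vertical. Together with the two edges from their heads to $S+x_i+y_j$, they bound an upright quadrilateral. By~\eqref{eq:dom} this quadrilateral contains no vertices but its corners, and neither diagonal is an edge. So it is $f$.
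\end{proof}

An \emph{arrangement of quadrants} is a finite set of translates of the negative quadrant, no two of whose apexes share a coordinate. Their boundaries cut the plane into regions. The \emph{region graph} joins two regions when they share a boundary segment, with the edge directed out of the quadrant being crossed. Sorting the quadrants by each coordinate of their apexes gives two orderings $x$ and $y$, and every pair of orderings arises in this way.

\begin{theorem}\label{thm:regions}
The region graph of an arrangement of quadrants is the learning space of $\mathcal F(x,y)$.
\end{theorem}

\begin{proof}
The horizontal and vertical lines through the apexes cut the plane into boxes. Let box $(i,j)$ be the one with $i$ of these lines to its left and $j$ below it. Label each box by the set of quadrants that do not contain it, so that box $(i,j)$ has label $R_i\cup L_j$. Two neighboring boxes are separated by a quadrant boundary exactly when their labels differ, and then the labels differ by one element.

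From any box with label $S$ we can walk rightward and upward to box $p(S)$. All boxes on the way have labels sandwiched between $S$ and $S$. Hence each state labels exactly one region, and adjacent regions have adjacent states. Conversely, by~\eqref{eq:succ}, every edge leaving $S$ is realized by one more step rightward or upward from box $p(S)$.
\end{proof}

\section{Drawing $st$-Planar Learning Spaces}

We use the Jordan curve theorem in the following familiar form, in which edge directions are ignored and the four vertices need not be distinct.
\begin{description}
\item[\textbf{[J]}] If $A,B,C,D$ occur in this cyclic order on the walk around the outer face of a connected plane graph, then every walk from $A$ to $C$ shares a vertex with every walk from $B$ to $D$.
\end{description}

Fix an $st$-planar embedding of a learning space, and cut the outer walk into two walks from $\emptyset$ to $U$. Both are directed paths. Indeed, if one of them stepped from a state $S$ to a smaller state $T$, then directed paths from $\emptyset$ to $T$ and from $S$ to $U$ would be disjoint, contrary to~J. We call them the right and left \emph{boundary paths}. Let $x$ and $y$ be the orders in which they add the elements of $U$, so that their vertices are the sets $R_i$ and $L_j$ respectively.

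\begin{lemma}\label{lem:cross}
The family of states is $\mathcal F(x,y)$.
\end{lemma}

\begin{proof}
Each set $R_i\cup L_j$ is a state by Lemma~\ref{lem:basic}. Conversely, let $S\ne U$ be a state with $p(S)=(i,j)$, so that $S$ contains $R_i\cup L_j$ and omits $x_i$ and $y_j$. Suppose that $S$ has an element $c\notin R_i\cup L_j$. Use Lemma~\ref{lem:basic} to form two walks:
\begin{itemize}
\item The first goes from $R_{i+1}$ up to $R_{i+1}\cup L_{j+1}$ and then down to $L_{j+1}$. Each of its states omits $c$, and contains $x_i$ or $y_j$.
\item The second goes from $\emptyset$ up to $S$ and then up to $U$. Each of its states contains $c$, or omits both $x_i$ and $y_j$.
\end{itemize}
These walks are disjoint, contrary to~J. So $S=R_i\cup L_j$.
\end{proof}

\begin{theorem}\label{thm:main}
An $st$-planar learning space over $U$ with $n$ states has an upright-quad dominance drawing on the grid $\{0,\dots,|U|\}^2$, computable in time $O(n)$.
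\end{theorem}

\begin{proof}
Lemma~\ref{lem:cross} and Theorem~\ref{thm:draw} give the drawing. To compute it, add an edge between the source and the sink if there is none. Embed the resulting planar graph, which has $O(n)$ edges, in linear time~\cite{CNAO}, with this edge on the outer face. Remove the added edge and read off the boundary paths. We have $X(R_i)=i$, and by Lemma~\ref{lem:basic} the value of $X$ at any other state is the maximum of its values at the predecessors of that state. The same holds for $Y$ and the sets $L_j$. One pass in topological order therefore finds all coordinates.
\end{proof}

\section{From Drawings to Learning Spaces}

We will rebuild the learning space of a drawing one state at a time. The step we need is a special case of Eppstein's criterion for adding a state to an antimatroid~\cite[Section~6.2]{Epp-seq}.

\begin{lemma}\label{lem:add}
Let $S$ be a state whose only successor is $S+a$, and let $S+a+b$ be a state. Then adding $S+b$ to the family gives an antimatroid, and changes the learning space only by adding a new vertex and the path $S\to S+b\to S+a+b$.
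\end{lemma}

\begin{proof}
Every old state $T$ is a subset of $S$ or contains $a$: if $T\not\subseteq S$, a directed path from $S$ to $S\cup T$ must begin by adding $a$. It follows that $S+b$ is new, that its only predecessor is $S$, and that its only successor is $S+a+b$. So L1 still holds. The only new instance of L2 concerns $S$, $S+a$, and $S+b$, and it holds by hypothesis.
\end{proof}

It remains to find a vertex to remove. Deleting a boundary vertex of degree two is a well-known device for planar lattices~\cite{KR,Cz-count}; in our setting the coordinates point one out.

\begin{theorem}\label{thm:converse}
Every graph with an upright-quad drawing is an $st$-planar learning space.
\end{theorem}

\begin{proof}
We have seen that the source and sink are on the outer face. We show that the graph is a learning space by induction on the number of vertices. If there is no interior face, then by Lemma~\ref{lem:angle} no vertex has two outgoing edges. The graph is then a directed path, the learning space of the prefixes of one ordering.

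Otherwise, choose an interior face $f$ whose minimal corner $u$ is as high as possible and, subject to that, as far left as possible. Let $u\to v\to w$ be its bottom and right sides, and $u\to z\to w$ its left and top sides. We claim that $z$ has no other edges. With a second outgoing edge, $z$ would by Lemma~\ref{lem:angle} be the minimal corner of a face, yet it is higher than $u$. With a second incoming edge, Lemma~\ref{lem:angle} would give a face with maximal corner $z$ having the vertical edge $u\to z$ as a side. This would be its right side, so its minimal corner would be directly to the left of $u$. Both cases contradict the choice of $f$.

The angle at $z$ outside $f$ is reflex, so it belongs to the outer face. Deleting $z$ thus merges $f$ with the outer face, changes no other face, and creates no source or sink. What remains is an upright-quad drawing, and by induction a learning space, in which $u$, $v$, $w$ are states $S$, $S+a$, $S+a+b$. Since $f$ filled the whole right angle at $u$, the only remaining successor of $u$ is $v$. Lemma~\ref{lem:add} now restores $z$ as the state $S+b$.
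\end{proof}

\begin{corollary}
The $st$-planar learning spaces, the graphs with upright-quad drawings, and the region graphs of arrangements of quadrants are the same directed graphs, up to isomorphism.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:cross} and Theorems~\ref{thm:draw}, \ref{thm:regions}, and~\ref{thm:converse}, each class consists of the learning spaces of the families $\mathcal F(x,y)$.
\end{proof}

The correspondence also preserves the embedding of a given upright-quad drawing. By Lemma~\ref{lem:angle}, its interior faces are the cycles $S$, $S+a$, $S+a+b$, $S+b$ at the states $S$ with two successors. Its right boundary path therefore takes the horizontal edge whenever there is a choice, and its left boundary path takes the vertical edge. If we read $x$ and $y$ from these paths, the drawing of Theorem~\ref{thm:draw} has the same interior faces and the same two boundary paths.

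\section{Conclusions}

We have reproved Eppstein's characterization of $st$-planar learning spaces, with the same grid size and running time, by passing through the families generated by two orderings. The step from an embedding to these orderings needs only the fact that a walk between the two boundary paths meets every walk from source to sink. The step from a drawing back to a set family needs only the removal of one face at a time.

The drawing algorithm uses its planar embedding subroutine only to find the two boundary paths. It would be interesting to have an equally short linear time method that finds them directly from the unlabeled graph.

\end{document}
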